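\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumitem}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Toeplitz compactness beyond bounded geometry]
{Compact Toeplitz Operators beyond Bounded Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give compactness criteria on the Bergman space of a bounded
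polynomial preimage of a convex domain, and of a finite holomorphic
preimage of a strongly convex domain. These classes contain the
sum-of-squares domains of finite type in every dimension. An operator
in the Toeplitz algebra is compact if and only if its values on the
normalized kernels tend to zero in norm. The Berezin transform
characterizes Carleson measures, vanishing Carleson measures, and
positive Toeplitz operators in the Schatten classes $\mathcal S_p$,
$p\ge1$. On polynomial sum-of-squares domains, compactness for a bounded
complex symbol is equivalent to the vanishing of finitely many weighted
averages at one fixed radius. Two criteria known on strongly pseudoconvex
domains do not extend. On an explicit real-algebraic pseudoconvex domain
of finite type in $\C^3$, the Axler--Zheng theorem fails for a product
of two Toeplitz operators, and the Bergman-ball criterion of Ma and
Zhang fails at every radius. The positive results rest on a bound for
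the integral of the Bergman kernel over a polynomial sublevel set that
depends only on the degree and the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Axler and Zheng~\cite{AZ} proved that a finite sum of finite products of
Toeplitz operators on the Bergman space of the disc is compact as soon
as its Berezin transform tends to zero at the circle. The result holds
for the whole Toeplitz algebra on the ball, by Su\'arez~\cite{Suarez}
and Mitkovski--Su\'arez--Wick~\cite{MSW}, and on smooth strongly
pseudoconvex domains, by Wang--Xia~\cite{WX}. Abate--Saracco~\cite{AS}
described the Carleson measures of such domains by the same transform.

Zhu asked for a criterion in terms of the symbol. Following
Cao--He--Zhang~\cite{CHZ} on the disc, Ma and Zhang~\cite{MZ} showed
that, on a strongly pseudoconvex domain, a Toeplitz operator with bounded
symbol is compact exactly when the averages of the symbol over Bergman
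balls of one radius tend to zero. They leave the smooth weakly
pseudoconvex case open. The corresponding problem for the Axler--Zheng
theorem is recorded in~\cite{DS}.

In all of these settings each point has a holomorphic chart in which the
Bergman kernel and metric are comparable to those of a ball.
Zimmer~\cite{Zimmer} developed this picture under the name of bounded
intrinsic geometry, and positive Toeplitz operators are studied in that
generality in~\cite{BIG}. From dimension three on, finite type does not
supply such charts. On Herbort's domain
$\Re w+|z_1|^6+|z_1z_2|^2+|z_2|^6<0$, for instance, the growth of the
kernel involves a logarithm~\cite{Herbort83}. Domains defined by sums of
squared moduli of holomorphic functions go back to Kohn~\cite{Kohn} and
are the standard test class for finite type in higher dimensions.

\begin{question}
Which tests detect compactness of Toeplitz operators on sum-of-squares
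domains? Do the criteria of Axler--Zheng and Ma--Zhang hold on
pseudoconvex domains of finite type?
\end{question}

We answer the first question with necessary and sufficient conditions,
and the second in the negative.

For a bounded open set $\Omega\subset\C^n$, let $P$ be the projection of
$L^2(\Omega,dV)$ onto $A^2(\Omega)$, let $K=K_\Omega$ be its kernel, and put
\[
 k_z=\frac{K(\cdot,z)}{K(z,z)^{1/2}},\qquad
 \wt S(z)=\ip{Sk_z}{k_z},\qquad d\lambda(z)=K(z,z)\,dV(z).
\]
The Toeplitz algebra $\mathfrak T$ is the norm-closed algebra generated
by the operators $T_fh=P(fh)$, $f\in L^\infty(\Omega)$. We write $\wt f$
for $\wt{T_f}$. For a positive Radon measure $\mu$ we put
$\wt\mu(z)=\int|k_z|^2d\mu$ and denote by $T_\mu$ the operator of the
form $\int|h|^2d\mu$, when this form is bounded.

A \emph{convex preimage} is an open set
\[
 \Omega=\{z\in W:F(z)\in D\}\Subset W,
\]
where $W\subset\C^n$ is open, $F:W\to\C^N$ is holomorphic,
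$D\subset\C^N$ is a bounded convex domain, and one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $F$ is a polynomial map;
\item $F$ has discrete fibres and $D$ is strongly convex with $C^2$ boundary.
\end{enumerate}
Case (a) assumes no boundary regularity and includes polynomial
polyhedra. Case (b) includes the domains $\sum|F_j|^2<1$ defined by finite
maps. By Forn\ae ss's embedding theorem~\cite{Fornaess}, it also includes
all bounded strongly pseudoconvex domains with $C^2$ boundary.

\begin{maintheorem}\label{thm:A}
Let $\Omega$ be a convex preimage.
\begin{enumerate}[label=(\roman*)]
\item An operator $S\in\mathfrak T$ is compact if and only if
$\|Sk_z\|\to0$ as $z\to\partial\Omega$. If $S\ge0$, this is equivalent
to $\wt S(z)\to0$.
\item For every positive Radon measure $\mu$ and $1\le p\le\infty$,
\[
 \|\wt\mu\|_{L^p(\lambda)}\le\|T_\mu\|_{\mathcal S_p}
 \le C\|\wt\mu\|_{L^p(\lambda)},
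\]
where $p=\infty$ refers to the operator norm. Moreover, $T_\mu$ is
compact if and only if $\wt\mu$ is bounded and tends to zero at
$\partial\Omega$. In case (a), $C$ depends only on $n$, $N$ and $\deg F$.
\end{enumerate}
\end{maintheorem}

Our second result treats complex symbols by averages. Let
$F:\C^n\to\C^N$ be a polynomial map of degree $q$ such that
$\Omega=\{|F|<1\}$ is bounded. Let $d$ be the distance on $\B_N$ given by
\[
 \cosh^2d(a,y)=\frac{|1-\ip ya|^2}{(1-|a|^2)(1-|y|^2)}.
\]
For $R>0$ and $a\in\B_N$ define
\[
 E(a,R)=\{z\in\Omega:d(a,F(z))<R\},\qquad
 \chi_a(z)=\bigl(\cosh^2R-\cosh^2d(a,F(z))\bigr)_+ .
\]
Write $\mathcal P_m$ for the holomorphic polynomials of degree at most
$m$, and set
\[
 \mathcal M_Rf(a)=\sup_{0\ne s\in\mathcal P_{(n+2)q}}
 \frac{\bigl|\int_{E(a,R)}f\chi_a|s|^2\,dV\bigr|}
      {\int_{E(a,R+1)}|s|^2\,dV}.
\]
This quantity is determined by finitely many integrals of $f$, and it does
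not involve the Bergman kernel. It is taken to be zero when $E(a,R)$ is
empty, as is the supremum in (ii) below.

\begin{maintheorem}\label{thm:B}
Let $\Omega=\{|F|<1\}$ be as above, let $f\in L^\infty(\Omega)$, and fix
$R>0$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $T_f$ is compact;
\item $\sup_{z\in E(a,R)}|\wt{f\chi_a}(z)|\to0$ as $|a|\to1$;
\item $\mathcal M_Rf(a)\to0$ as $|a|\to1$.
\end{enumerate}
\end{maintheorem}

These conditions differ from the strongly pseudoconvex ones, and the
third theorem shows that some change is necessary. As in~\cite{MZ}, let
$\mathcal A_Rf(z)$ be the mean of $f$, for Euclidean volume, over the
Bergman geodesic ball with centre $z$ and radius $R$. Put
$Q(u,w)=(u^2-w^2)(u^2-w^4)$ and
\[
 \Omega_*=\bigl\{(z_1,z_2,w)\in\C^3:
 |w+1|^2+|z_1|^{56}+|z_2|^4+|z_2Q(z_1,w)|^2<1\bigr\}.
\]

\begin{maintheorem}\label{thm:C}
The set $\Omega_*$ is a bounded pseudoconvex domain with smooth
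real-algebraic boundary of finite type. On it the following hold.
\begin{enumerate}[label=(\roman*)]
\item There are symbols $f_1,f_2$ with values in $\{0,1,-1\}$ such that
$T_{f_1}T_{f_2}$ is not compact, although its Berezin transform tends to
zero at $\partial\Omega_*$.
\item There is an indicator function $f$ such that $T_f$ is of trace
class, although $\limsup_{z\to\partial\Omega_*}\mathcal A_Rf(z)=1$ for
every $R>0$.
\end{enumerate}
\end{maintheorem}

In (ii) it is the necessity of the averaging condition that fails. That
implication is still true on the polydisc~\cite{MZ}. The closest
precedent for (i) that we know is the example of Li--Wang~\cite{LW},
which concerns a product on a radially weighted space of the disc.

The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} never determine the
size of the kernel. We cover $D$ by ellipsoids and take their preimages as
cells. A cell may have long necks and nontrivial topology, so the kernel
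can vary on it by an unbounded factor. We show that nevertheless every
cell has bounded $\lambda$-measure. The reason is that the value of a
holomorphic function at a point of the cell is attained, with comparable
norm, by a polynomial of bounded degree. Hence $\lambda$ of the cell is
controlled by the dimension of a space of polynomials. This bound takes
over the role of the charts.

For Theorem~\ref{thm:C} we fibre $\Omega_*$, outside a hypersurface, by
discs with four small holes. In a suitable limit the chosen symbols act
only on the periods of a function around the holes. The product
$T_{f_1}T_{f_2}$ links two periods that no single kernel detects together.

Several ingredients come from earlier work. Localization of the kernel
by logarithmic weights is classical; see Herbort~\cite{Herbort99} and
B\l ocki~\cite{Blocki}. Slowly varying partitions of unity were brought to
Toeplitz algebras in~\cite{Suarez,MSW} and correspond to Yu's property
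A~\cite{Yu}. Norm tests on kernels are studied in an axiomatic setting by
Mitkovski--Wick~\cite{MW}. The passage to boundary profiles, and the use
of the Darboux equation to show that they vanish, follow~\cite{MZ}.
Lemma~\ref{lem:unique} is of the same kind as the two-radius theorems of
Berenstein--Zalcman~\cite{BZ}.

\subsection*{Organization}
Section~\ref{sec:trace} contains the trace bound. Theorems~\ref{thm:A},
\ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:convex},
\ref{sec:averages} and~\ref{sec:example}. The last section shows that the
polynomial weights in Theorem~\ref{thm:B} are needed and lists what
remains open.

\section{A uniform trace theorem}\label{sec:trace}

\begin{theorem}\label{thm:trace}
Let $G:\C^n\to\C^N$ be a nonconstant polynomial map of degree at most $q$,
and let $U=\{|G|<1\}$. Then
\[
 \int_{\{|G|<1/2\}}K_U(z,z)\,dV(z)\le C_n\dim\mathcal P_{(n+1)q}.
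\]
\end{theorem}

The bound is independent of the coefficients of $G$.

\subsection{Three classical estimates}
Let $X\subset\C^n$ be open and pseudoconvex, let $\psi$ be
plurisubharmonic on $X$, and let $\alpha$ be a $\bar\partial$-closed
$(0,1)$-form with $i\bar\alpha\wedge\alpha\le H\,i\partial\bar\partial\psi$,
where $H\ge0$ is locally bounded. We use the following results; for the
first two in this form see~\cite{Blocki}.

\emph{H\"ormander's estimate.} There is a solution of
$\bar\partial v=\alpha$ with $\int|v|^2e^{-\psi}\le\int He^{-\psi}$.

\emph{The Donnelly--Fefferman estimate.} If also
$i\partial\psi\wedge\bar\partial\psi\le i\partial\bar\partial\psi$, there
is a solution with $\int|v|^2\le4\int H$.

\emph{Skoda's division theorem}~\cite{Skoda}. Let $g=(g_0,\dots,g_N)$ and
$h$ be holomorphic on $X$, let $k\ge n+1$, and suppose
$I=\int|h|^2|g|^{-2k-2}<\infty$. Then $h=\sum g_ih_i$ with $h_i$
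holomorphic and $\sum\int|h_i|^2|g|^{-2k}\le C_nI$.

\subsection{An extension lemma}

\begin{lemma}\label{lem:extension}
Let $X\subset\C^n$ be open and pseudoconvex, and let $G:X\to\C^N$ be
holomorphic and nonconstant on each component. Let $0<r<1$ and $k\ge n$.
For each $h\in A^2(\{|G|<1\})$ there is $h'\in\mathcal O(X)$ such that
$h'=h$ on $G^{-1}(0)$ and
\begin{align}
 \int_X\frac{|h'|^2\,dV}{(1+|G|^2)^{k+1}}&\le C_r\,r^{-2k}\|h\|^2,
 \label{eq:ext-global}\\
 \int_{\{|G|<t\}}|h-h'|^2\,dV&\le C_r\,(t/r)^{2k}\|h\|^2\qquad(0<t\le r).
 \label{eq:ext-local}
\end{align}
\end{lemma}

\begin{proof}
Choose a smooth $\theta:[0,\infty)\to[0,1]$ equal to one on $[0,r]$ and
supported in $[0,1)$. Put
\[
 \alpha=h\,\bar\partial\theta(|G|),\qquad
 \psi=k\log|G|^2+\log(1+|G|^2).
\]
Where $|G|<1$, the Levi form of $\psi$ is at least $|dG|^2/4$. We may
therefore take $H=C_r|h|^2\mathbf 1_{\{r\le|G|<1\}}$, and H\"ormander's
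estimate gives $v$ with $\bar\partial v=\alpha$ and
\[
 \int_X\frac{|v|^2\,dV}{|G|^{2k}(1+|G|^2)}\le C_rr^{-2k}\|h\|^2.
\]
The function $h'=\theta(|G|)h-v$ satisfies \eqref{eq:ext-global} and
\eqref{eq:ext-local}. Near a zero $z_0$ of $G$, the function $v$ is
holomorphic and $|G(z)|\le C|z-z_0|$. Since $k\ge n$, convergence of the
last integral forces $v(z_0)=0$.
\end{proof}

\subsection{Proof of the trace bound}
Let $H_k(G)$ be the Hilbert space of entire functions with
$\int_{\C^n}|h|^2(1+|G|^2)^{-k}dV<\infty$. Since
$|G(z)|=O(|z|^q)$ at infinity, the mean value inequality and Liouville's
theorem give
\begin{equation}\label{eq:poly}
 H_k(G)\subset\mathcal P_{kq}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Fix $z$ with $|G(z)|<1/2$ and put $G'=2(G-G(z))$. Then
$\{|G'|<1\}\subset U$ and $1+|G'|^2\le6(1+|G|^2)$. Apply
Lemma~\ref{lem:extension} to $G'$ with $X=\C^n$, $k=n$ and $r=1/2$. For
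every $h\in A^2(U)$ it yields $h'\in H_{n+1}(G)$ with $h'(z)=h(z)$ and
$\|h'\|\le C_n\|h\|$. If $(e_i)$ is an orthonormal basis of $H_{n+1}(G)$,
it follows that
\[
 K_U(z,z)\le C_n\sum_i\frac{|e_i(z)|^2}{(1+|G(z)|^2)^{n+1}}.
\]
The sum on the right has integral $\dim H_{n+1}(G)$ over $\C^n$. Now use
\eqref{eq:poly}.
\end{proof}

\section{Preimages of convex domains}\label{sec:convex}

In this section $\Omega$ is a convex preimage. It is pseudoconvex, and
$F:\Omega\to D$ is proper.

\subsection{Cells}
By Nesterov--Nemirovskii~\cite[Sections 2.1, 2.3 and 2.5]{NN}, $D$ has a
smooth self-concordant barrier $\beta$ whose parameter $\nu$ depends only
on $N$. Writing $\beta_a''$ for its positive definite real Hessian at $a$,
we have:
\begin{enumerate}[label=(B\arabic*)]
\item if $\beta''_a(v)\le t^2<1$, then $a+v\in D$ and
$(1-t)^2\beta''_a\le\beta''_{a+v}\le(1-t)^{-2}\beta''_a$;
\item $|d\beta_a(v)|^2\le\nu\beta''_a(v)$;
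\item if $a\pm v\in D$, then $\beta''_a(v)\le(1+3\nu)^2$.
\end{enumerate}
The Hermitian form $\|v\|_a^2=\beta''_a(v)+\beta''_a(iv)$ is four times
the Levi form of $\beta$. Put
\[
 B(a,t)=\{y:\|y-a\|_a<t\},\qquad U(a,t)=\Omega\cap F^{-1}(B(a,t)).
\]
By (B1), $B(a,1)\subset D$, and the norms at $a$ and at a point of
$B(a,t)$ differ by a factor of at most $(1-t)^{-1}$. A set of centres $a$
on which the norms $\|\cdot\|_a$ are bounded is relatively compact in $D$.
Consequently $U(a,1/4)$ leaves every compact subset of $\Omega$ as
$a\to\partial D$.

Choose a maximal family of disjoint ellipsoids $B(a_j,1/64)$, and set
$U_j=U(a_j,1/16)$ and $U_j^*=U(a_j,1/4)$. Comparison of norms and volumes
shows that the $U_j$ cover $\Omega$, that the $U_j^*$ have overlap at most
$C_N$, and that
\begin{equation}\label{eq:engulf}
 U(F(z),1/8)\subset U_j^*\qquad(z\in U_j).
\end{equation}

\begin{proposition}\label{prop:cells}
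For all $a\in D$, $z\in\Omega$ and $h\in A^2(\Omega)$,
\begin{gather}
 \lambda(U(a,1/4))\le C,\label{eq:T}\\
 |h(z)|^2\le CK(z,z)\int_{U(F(z),1/8)}|h|^2\,dV.\label{eq:L}
\end{gather}
In case (a), $C$ depends only on $n$, $N$ and $\deg F$. In both cases
$k_z\to0$ weakly as $z\to\partial\Omega$.
\end{proposition}

\begin{proof}
Let $A_a$ be the upper triangular matrix with positive diagonal for which
$\|A_ax\|_a=|x|$. In case (a), put $G=A_a^{-1}(F-a)$. Every component of
$U=\{|G|<1\}$ that meets $\Omega$ lies in $\Omega$, so $K\le K_U$ on the
diagonal of $U\cap\Omega$. Theorem~\ref{thm:trace} gives \eqref{eq:T}.

In case (b), we may assume that $\delta=\dist(a,\partial D)$ is small.
Strong convexity, (B1) and (B3) give
$c\delta^{-1/2}|v|\le\|v\|_a\le C\delta^{-1}|v|$. Since $F$ is locally
finite, $\overline\Omega$ has a finite open cover on each member of which
every coordinate satisfies an equation $\Pi_i(F(z),z_i)=0$. Here $\Pi_i$
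is a monic polynomial in its last variable, with holomorphic Lipschitz
coefficients. If $z,z'\in U(a,1/4)$ lie in one member of the cover, then
$|\Pi_i(F(z'),z_i)|\le C\delta^{1/2}$. So $z_i$ is within
$C\delta^\epsilon$ of a root of $\Pi_i(F(z'),\cdot)$, for a fixed
$\epsilon>0$. Thus $U(a,1/4)$ is covered by boundedly many Euclidean balls
of radius $\rho=C\delta^\epsilon$ with centres in $\Omega$.

Let $x$ be one of these centres, and let $F^x$ be the Taylor polynomial of
$F$ at $x$ of a fixed degree $q\ge2/\epsilon$. Then
$\|F-F^x\|_a=O(\delta)$ for $|z-x|\le10\rho$. The polynomial map
\[
 G(z)=\Bigl(\tfrac32A_a^{-1}(F^x(z)-a),\ \frac{z-x}{10\rho}\Bigr)
\]
satisfies $\{|G|<1\}\subset\Omega$, and $|G|<1/2$ on
$U(a,1/4)\cap\{|z-x|<\rho\}$. Theorem~\ref{thm:trace} again gives
\eqref{eq:T}.

For \eqref{eq:L}, put $b=F(z)$ and $M=2(1+3\nu)$. We use the familiar
choice of $N$ supporting half-spaces; compare~\cite{NP}. If $\|v\|_b=1$,
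then by (B3) one of the four points $b+i^kMv$ is outside $D$. Separating
it from $D$, we find a complex linear form $\ell$ with $\Re\ell(y-b)<1$ on
$D$ and $|\ell(v)|\ge1/M$. Its norm is at most one, because
$B(b,1)\subset D$. Choose $\ell_1,\dots,\ell_N$ in this way, each time
taking $v$ in the kernel of the preceding forms. Their determinant in an
orthonormal basis for $\|\cdot\|_b$ has modulus at least $M^{-N}$, so
$\|v\|_b\le C_N\max_i|\ell_i(v)|$. The functions
\[
 \Phi_i(y)=\frac{\ell_i(y-b)}{2-\ell_i(y-b)}
\]
have modulus less than one on $D$. For a large $M'$ depending only on $N$,
the map $G=M'\Phi\circ F$ is therefore bounded on $\Omega$, vanishes at
$z$, and has $\{|G|<1\}\subset U(b,1/8)$. Lemma~\ref{lem:extension}, with
$X=\Omega$ and $k=n$, gives $h'\in A^2(\Omega)$ with $h'(z)=h(z)$ and
$\|h'\|^2\le C\int_{U(b,1/8)}|h|^2$. This proves \eqref{eq:L}. Dividing
\eqref{eq:L} by $K(z,z)$ shows that $\ip h{k_z}\to0$.
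\end{proof}

\subsection{Positive measures}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
Put $m_j=\int_{U_j}K(x,x)\,d\mu(x)$ and $\phi=\sum_jm_j\mathbf 1_{U_j^*}$.
By \eqref{eq:engulf} and \eqref{eq:L},
\begin{equation}\label{eq:dominate}
 \int|h|^2d\mu\le C\int|h|^2\phi\,dV\qquad(h\in A^2(\Omega)).
\end{equation}
Taking $h=K(\cdot,x)$ in \eqref{eq:L} gives
$K(x,x)\le C\int_{U_j^*}|K(z,x)|^2dV(z)$ for $x\in U_j$. Integrate in $x$
to obtain
\begin{equation}\label{eq:mj}
 m_j\le C\int_{U_j^*}\wt\mu\,d\lambda .
\end{equation}
H\"older's inequality, \eqref{eq:T} and the bounded overlap now give
$\|\phi\|_{L^p(\lambda)}\le C\|\wt\mu\|_{L^p(\lambda)}$. The inequality
$\|T_\phi\|_{\mathcal S_p}\le\|\phi\|_{L^p(\lambda)}$ is clear for $p=1$
and $p=\infty$, and follows in general by interpolation. With
\eqref{eq:dominate}, this proves the upper bound. The lower bound is
trivial for $p=\infty$. For finite $p$, integrate
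$\wt\mu(z)^p\le\ip{T_\mu^pk_z}{k_z}$ against $\lambda$.

If $\wt\mu$ is bounded and tends to zero, then $m_j\to0$ by \eqref{eq:mj}
and \eqref{eq:T}. So $\phi$ is a uniform limit of compactly supported
symbols, $T_\phi$ is compact, and so is $T_\mu$ by \eqref{eq:dominate}.
The converse follows from $k_z\to0$ weakly.
\end{proof}

\subsection{The Toeplitz algebra}
Let $\Gamma$ be the group of maps $x\mapsto a+Ax$ of $\C^N$ with $A$ upper
triangular with positive diagonal. We give it a left Haar measure.

\begin{lemma}\label{lem:partition}
For every $\epsilon>0$ there is a smooth family $(\xi_a)_{a\in D}$ of unit
vectors in $L^2(\Gamma)$ whose derivative at $a$ in a direction $v$ has
norm at most $\epsilon\|v\|_a$, and for which the sets
\[
 \Omega_g=\{z\in\Omega:\xi_{F(z)}(g)\ne0\}\qquad(g\in\Gamma)
\]
have the following properties. First, $\lambda(\Omega_g)\le C_\epsilon$.
Second, the union of those $\Omega_g$ that meet a given compact set is
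relatively compact in $\Omega$.
\end{lemma}

\begin{proof}
Let $g_a(x)=a+A_ax$. If $t=\|b-a\|_a$ is small, then $g_a^{-1}g_b$ has
translation part of length $t$, and its linear part has singular values
$1+O(t)$. By smoothness of the Cholesky factorization, $g_a^{-1}g_b$ is
within $O(t)$ of the identity $e$.

Write $L_h$ for left translation, and fix a probability density
$\omega\in C_c^\infty(\Gamma)$. The group is solvable, hence amenable. So
there is a unit vector $\xi'\in C_c(\Gamma)$ with
$\|L_h\xi'-\xi'\|\le\epsilon'$ on a fixed compact neighbourhood of
$\operatorname{supp}\omega$, where $\epsilon'$ is as small as we wish. As
$L_h\omega-\omega$ has integral zero, $\xi=\omega*\xi'$ satisfies
\[
 \|L_h\xi-\xi\|\le\epsilon'\|L_h\omega-\omega\|_1\le C\epsilon'\dist(h,e)
\]
for $h$ near $e$. Also $\|\xi\|\ge1-\epsilon'$. The family
$\xi_a=L_{g_a}\xi/\|\xi\|$ has the required derivative bound.

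If $\xi_a(g)$ and $\xi_b(g)$ are both nonzero, then $g_a^{-1}g_b$ lies in
a compact set depending only on $\epsilon$. Thus
$\|b-a\|_a\le C_\epsilon$, and the norms at $a$ and $b$ are comparable. By
a volume count, $F(\Omega_g)$ is covered by $C_\epsilon$ ellipsoids
$B(b,1/4)$, and \eqref{eq:T} gives the first property. The comparison of
norms and the properness of $F$ give the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
Necessity follows from $k_z\to0$ weakly. For $S\ge0$ we have
$\|Sk_z\|^2\le\|S\|\wt S(z)$. It remains to show that $\|Sk_z\|\to0$
implies compactness.

Define an isometry $J:L^2(\Omega)\to L^2(\Omega\times\Gamma)$ by
$Jh(z,g)=\xi_{F(z)}(g)h(z)$. Operators on $L^2(\Omega)$ act on the larger
space in the first variable. Then $J$ commutes with multiplication by
bounded functions. By (B2), the Donnelly--Fefferman estimate applies to
$\psi=\nu^{-1}\beta\circ F$. For $h\in A^2(\Omega)$, apply it to
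$\bar\partial Jh(\cdot,g)$ and integrate in $g$. This gives
$\|(I-P)JP\|\le C\epsilon$.

If $H\in L^2(\Omega\times\Gamma)$ is holomorphic in $z$, then
$J^*H=\int\overline{\xi_F(g)}H(\cdot,g)\,dg$. By the Cauchy--Schwarz
inequality, $\alpha=\bar\partial J^*H$ satisfies
$i\bar\alpha\wedge\alpha\le
C\epsilon^2\|H(z,\cdot)\|^2\,i\partial\bar\partial\psi$. Hence also
$\|(I-P)J^*P\|\le C\epsilon$, and the two bounds give
$\|JP-PJ\|\le C\epsilon$. Passing to products, sums and norm limits, we
find that for each $S\in\mathfrak T$,
\[
 e(\epsilon):=\|JSP-SPJ\|\longrightarrow0\qquad(\epsilon\to0).
\]

Let $Y\subset\Omega$ be compact, and let $Y'$ be a compact set containing
every $\Omega_g$ that meets $Y$. For the remaining $g$,
\[
 \|SP\mathbf 1_{\Omega_g}\|^2\le\|SP\mathbf 1_{\Omega_g}\|_{\mathcal S_2}^2
 =\int_{\Omega_g}\|Sk_z\|^2d\lambda\le C_\epsilon\sup_{z\notin Y}\|Sk_z\|^2 .
\]
So every unit vector $h\in A^2(\Omega)$ satisfies
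\[
 \|Sh\|=\|JSh\|\le e(\epsilon)+\|S\|\,\|h\|_{L^2(Y')}
 +C_\epsilon^{1/2}\sup_{z\notin Y}\|Sk_z\|.
\]
Along a weakly null sequence the middle term tends to zero. Exhaust
$\Omega$ by the sets $Y$, and then let $\epsilon\to0$.
\end{proof}

\section{Fixed-radius averages}\label{sec:averages}

Here $\Omega=\{|F|<1\}$ is as in Theorem~\ref{thm:B}. Put $c=\cosh^2R$ and
$\chi(b,y)=(c-\cosh^2d(b,y))_+$, so that $\chi_a=\chi(a,F)$.

\subsection{Uniqueness in the model}

\begin{lemma}\label{lem:unique}
Let $m$ be a locally finite complex measure on $\B_N$. If
\[
 \int\chi(b,y)\,dm(y)=\int\chi(b,y)^2\,dm(y)=0\qquad(b\in\B_N),
\]
then $m=0$.
\end{lemma}

\begin{proof}
Invariant convolutions with radial kernels commute. Convolving with a
smooth radial approximate identity, we may assume that $m$ has a smooth
density $u$ with respect to invariant volume. Let $M(b,t)$ be the mean of
$u$ over the sphere $\cosh^2d(b,\cdot)=t$. The radial part of the volume is
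a multiple of $(t-1)^{N-1}dt$, and the Darboux equation~\cite{Helgason}
reads
\[
 \Delta_bM=\mathcal LM,\qquad
 \mathcal L=4(t-1)^{1-N}\partial_t\bigl(t(t-1)^N\partial_t\bigr).
\]
Put $I_j(b)=\int_1^c(c-t)^jM(b,t)(t-1)^{N-1}dt$. By hypothesis
$I_1=I_2=0$. The quadratic polynomial $\mathcal L(c-t)^2$ has the value
$8c(c-1)$ at $t=c$. Integration by parts therefore gives
$0=\Delta I_2=8c(c-1)I_0$. Since $\mathcal L(c-t)$ is linear in $t$, we
obtain in the same way
\[
 0=\Delta I_1=4c(c-1)^NM(b,c),\qquad
 0=\Delta I_0=4c(c-1)^N\partial_tM(b,c).
\]
With the radius $r$ as time variable, the Darboux equation is a wave
equation on a complete manifold, with a first-order coefficient that is
smooth for $r>0$. Its Cauchy data vanish at $r=R$. By finite propagation
speed, $M=0$ for $0<r\le R$. Let $r\to0$.
\end{proof}

\subsection{Proof of the criterion}
Let $\varphi_a$ be the involution of $\B_N$ exchanging $0$ and $a$, and put
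\[
 y_a=\varphi_a\circ F,\qquad
 g_a=\frac1{1-\ip{y_a}a}=\frac{1-\ip Fa}{1-|a|^2},\qquad G_a=g_ay_a .
\]
Both $g_a$ and $G_a$ are affine functions of $F$, hence polynomial of
degree at most $q$, and $g_a=1+\ip{G_a}a$. It follows that
\begin{equation}\label{eq:sandwich}
 \{z\in\Omega:|y_a|<\tfrac1{10}\}\subset\{|3G_a|<\tfrac13\},\qquad
 \{|3G_a|<1\}\subset\{z\in\Omega:|y_a|<\tfrac12\}.
\end{equation}
A ball of radius $R$ in $\B_N$ is covered by boundedly many sets
$\{|\varphi_b|<1/10\}$. So Theorem~\ref{thm:trace} gives
$\lambda(E(a,R))\le C_R$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We use the auxiliary condition
\begin{equation}\label{eq:star}
 \|T_{f\chi_a}\|\longrightarrow0\qquad(|a|\to1).
\end{equation}
It clearly implies (ii). Conversely (ii) implies \eqref{eq:star}, because
$\lambda(E(a,R))\le C_R$ and
$\|T_\phi\|_{\mathcal S_2}^2=\int\bar\phi\,\wt\phi\,d\lambda$ for bounded
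$\phi$ of compact support.

\emph{Step 1: (i) implies \eqref{eq:star}.} Let $|a_j|\to1$ and let $(h_j)$
be bounded in $A^2(\Omega)$. It suffices to show that
$\int f\chi_{a_j}|h_j|^2dV\to0$ along a subsequence. The sets $E(a_j,R)$
leave every compact set, so we may subtract a weak limit and assume that
$h_j\to0$ weakly. Then $y_{a_j}^\alpha h_j\to0$ weakly for every
multi-index $\alpha$, and compactness gives
\[
 \int f\,y_{a_j}^\alpha\bar y_{a_j}^{\,\gamma}|h_j|^2dV
 =\ip{T_f(y_{a_j}^\alpha h_j)}{y_{a_j}^\gamma h_j}\longrightarrow0 .
\]
Now $\chi_a=\chi(0,y_a)$, and $\chi(0,\cdot)$ is a uniform limit on $\B_N$
of polynomials in $y$ and $\bar y$.

\emph{Step 2: \eqref{eq:star} implies (iii).} Let $s$ have norm one in
$A^2(E(a,R+1))$. Apply Lemma~\ref{lem:extension} on $\Omega$ with
$G=y_a/\tanh(R+1)$, $t=\tanh R/\tanh(R+1)$ and a fixed $r\in(t,1)$. We
obtain $h'\in A^2(\Omega)$ with $\|h'\|\le C_k$ and
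$\|s-h'\|_{L^2(E(a,R))}\le C(t/r)^k$. Hence
\[
 \mathcal M_Rf(a)\le C_k^2\|T_{f\chi_a}\|+C\|f\|_\infty(t/r)^k,
\]
with $C$ independent of $k$. Let $|a|\to1$ and then $k\to\infty$.

\emph{Step 3: under (iii), all profiles vanish.} Let $\Theta$ be a
uniformly bounded, equicontinuous family of functions on $\B_N$ supported
in $\{|y|\le1/10\}$. We claim that
\begin{equation}\label{eq:profiles}
 \sup\Bigl|\int_\Omega\theta(y_a)\,f\,s\,\overline{s'}\,dV\Bigr|
 \longrightarrow0\qquad(|a|\to1),
\end{equation}
where the supremum is over $\theta\in\Theta$ and unit vectors
$s,s'\in H_{n+1}(G_a)$.

Take $|a_j|\to1$ and such unit vectors $s_j,s_j'$. Let $m_j$ be the image
under $y_{a_j}$ of the measure
\[
 (1-|y_{a_j}|^2)\,|g_{a_j}|^2f\,s_j\overline{s_j'}\,dV .
\]
Where $y_{a_j}$ stays in a compact subset of $\B_N$, the functions
$g_{a_j}$ and $G_{a_j}$ are uniformly bounded, and so are the $L^2$ norms
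of $s_j$ and $s_j'$. A subsequence of $(m_j)$ therefore converges vaguely
to a locally finite measure $m$.

Fix $b\in\B_N$ and put $b_j=\varphi_{a_j}(b)$. Then $|b_j|\to1$ and
$\chi(b,y_{a_j})=\chi_{b_j}$. Dropping the index $a_j$, we have
\[
 (1-|y|^2)|g|^2=|g|^2-|G|^2,\qquad
 (1-|y|^2)|g|^2\cosh^2d(b,y)=\frac{|g-\ip Gb|^2}{1-|b|^2}.
\]
By \eqref{eq:poly}, the products of $s_j$ and $s_j'$ with $g$ and with the
components of $G$ belong to $\mathcal P_{(n+2)q}$. Their norms on
$E(b_j,R+1)$ are bounded. Condition (iii) and polarization show that $m$
annihilates $\chi(b,\cdot)$ and $\chi(b,\cdot)\cosh^2d(b,\cdot)$, hence
also $\chi(b,\cdot)^2$. By Lemma~\ref{lem:unique}, $m=0$. Testing $m_j$
against the relatively compact family of functions
$\theta(y)|1-\ip y{a_j}|^2/(1-|y|^2)$ proves \eqref{eq:profiles}.

\emph{Step 4: (iii) implies (i).} Choose a lattice $(a_j)$ in $\B_N$ and a
partition of unity $(\theta_j\circ\varphi_{a_j})$ such that the $\theta_j$
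are uniformly Lipschitz and supported in $\{|y|<1/10\}$. The sets
$V_j=\{z\in\Omega:|y_{a_j}|<1/2\}$ have bounded overlap. Fix $k\ge n$ and
$h\in A^2(\Omega)$, and put $n_j=\|h\|_{L^2(V_j)}$.

By \eqref{eq:sandwich}, Lemma~\ref{lem:extension} applies on $\C^n$ to
$3G_{a_j}$ with $r=2/3$ and $t=1/3$. It gives $h_j\in H_{k+1}(G_{a_j})$ of
norm at most $C_kn_j$, with $\|h-h_j\|\le C2^{-k}n_j$ on the support of
$\theta_j(y_{a_j})$. Repeated use of Skoda's theorem with
$g=(1,G_{a_j})$ gives
\[
 h_j=\sum_{|\alpha|\le k-n}G_{a_j}^\alpha s_{j,\alpha},\qquad
 \|s_{j,\alpha}\|_{H_{n+1}(G_{a_j})}\le C_kn_j .
\]
Since $G_a=y_a/(1-\ip{y_a}a)$, the functions
$\theta_j(y_{a_j})G_{a_j}^\alpha\bar G_{a_j}^{\gamma}$ have the form
$\theta(y_{a_j})$, with $\theta$ in one family $\Theta$ as in Step~3. Thus
\[
 \Bigl|\int\theta_j(y_{a_j})f|h|^2dV\Bigr|
 \le\bigl(C\|f\|_\infty2^{-k}+\epsilon_{k,j}\bigr)n_j^2,
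\]
where $\epsilon_{k,j}$ does not depend on $h$ and tends to zero as
$j\to\infty$. Sum over $j$. Along a weakly null sequence of unit vectors
each $n_j$ tends to zero, so
$\limsup|\ip{T_fh}h|\le C\|f\|_\infty2^{-k}$. As $k$ is arbitrary, the
real and imaginary parts of $T_f$ are compact.
\end{proof}

\section{A domain of finite type}\label{sec:example}

We have $\Omega_*=\{|F|<1\}$ for $F=(w+1,z_1^{28},z_2^2,z_2Q)$. The radial
derivative of $|F|^2$ in $z_2$ is positive unless $z_2=0$. The slice
$z_2=0$ is the convex set $|w+1|^2+|z_1|^{56}<1$, whose defining function
has no critical point on its boundary. So $\Omega_*$ is connected and has
smooth boundary. Along a holomorphic curve through a boundary point
$\zeta$,
\[
 |F|^2-1=2\Re\ip{F-F(\zeta)}{F(\zeta)}+|F-F(\zeta)|^2 .
\]
The harmonic first term cannot cancel the leading part of the second.
Hence the D'Angelo type is at most $56$.

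The map $(u,v,w)=(z_1,z_2Q,w)$ carries $\Omega_*\setminus\{Q=0\}$
biholomorphically onto
\[
 X=\bigl\{Q\ne0,\ |u|^{56}+|v/Q|^4<\varrho\bigr\},\qquad
 \varrho=1-|w+1|^2-|v|^2 .
\]
Square integrable holomorphic functions extend across analytic sets. We
may therefore compute Toeplitz operators, Berezin transforms, the measure
$\lambda$ and the Bergman metric on $X$. Euclidean volume on $\Omega_*$
becomes $|Q|^{-2}dV$.

\subsection{Periods around four holes}\label{sec:periods}
For small $\eta>0$ put $L=\log(1/\eta)$, and choose $c=c_\eta\in\C$ with
$|c-1|=\eta$ and $1-|c|^2=\eta^{28}$. Parametrize the ball $\varrho>0$ by
$x\in\B_2$:
\[
 v=\frac{\eta^{14}x_1}{1+\bar cx_2},\qquad
 w=c-1+\frac{\eta^{28}x_2}{1+\bar cx_2},\qquad
 \varrho=\frac{\eta^{28}(1-|x|^2)}{|1+\bar cx_2|^2}.
\]
Let $X_\eta$ be $X$ in the coordinates $(u,x)$, and let
$\Sigma(x)\subset\C$ be its fibre over $x$. The roots of $Q$ are
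$a_1=w^2$, $a_2=-w^2$, $a_3=w$ and $a_4=-w$.

For $x$ in a compact set, $|w|\sim\eta$. Moreover
$|Q|\asymp\eta^4|u-a_i|$ near $a_1,a_2$, and $|Q|\asymp\eta^3|u-a_i|$ near
$a_3,a_4$. Hence, for a large constant $C$, the fibre $\Sigma(x)$ contains
\begin{equation}\label{eq:holes}
 \bigl\{|u|<\eta^{1/2}/C,\quad|u\pm w^2|>C\eta^3,\quad
 |u\pm w|>C\eta^4\bigr\}.
\end{equation}
For fixed $x$ with $x_1\ne0$, it is contained in a set of the same form
with a small constant $C$ depending on $x$. Put $a_5=a_6=0$ and consider
the disjoint annuli
\begin{align*}
 \mathcal N_i&=\{L\eta^3<|u-a_i|<\eta^2/L\}\quad(i=1,2),&
 \mathcal N_5&=\{L\eta^2<|u|<\eta/L\},\\
 \mathcal N_i&=\{L\eta^4<|u-a_i|<\eta/L\}\quad(i=3,4),&
 \mathcal N_6&=\{L\eta<|u|<\eta^{1/2}/L\}.
\end{align*}
They lie in \eqref{eq:holes} for small $\eta$. The logarithm of the ratio
of the radii of $\mathcal N_i$ is $(l_i+o(1))L$, where
$(l_i)=(1,1,3,3,1,\frac12)$.

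For $r\in\C^4$ put $r_5=r_1+r_2$ and $r_6=r_1+r_2+r_3+r_4$. Let
$\mathcal V$ be $\C^4$ with the norm
$\|r\|^2=\sum_{i=1}^6l_i|r_i|^2$, and let
$\mathcal K=A^2(\B_2)\otimes\mathcal V$. Define
\[
 e_r=\frac1{\sqrt{2\pi L}}\sum_{i=1}^4\frac{r_i}{u-a_i},\qquad
 e_r^0=\frac1{\sqrt{2\pi L}}\sum_{i=1}^6
       \frac{r_i\mathbf 1_{\mathcal N_i}}{u-a_i}.
\]
For a polynomial $\psi\in\mathcal K$, set $J_\eta\psi=e_{\psi(x)}$. This is
a holomorphic function on $X_\eta$.

For $h\in A^2(X_\eta)$, let $r_i^h(x)$ be $\sqrt{2\pi L}$ times the
coefficient of $(u-a_i)^{-1}$ in the Laurent series of $h(\cdot,x)$ on
$\mathcal N_i$. These functions are holomorphic on any given relatively
compact open subset of $\B_2$ once $\eta$ is small. By Cauchy's theorem on
\eqref{eq:holes}, they satisfy the relations defining $r_5$ and $r_6$. We
say that a bounded sequence $(h_\eta)$, $\eta\to0$, has \emph{profile} $r$
if $r^{h_\eta}\to r$ locally uniformly.

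Finally put $Z_i=\{|x|<1/2,\ \eta^{8/3}<|u-a_i|<\eta^{7/3}\}$ for
$1\le i\le4$, and
\[
 f_{1,\eta}=\mathbf 1_{Z_1}-\mathbf 1_{Z_2},\qquad
 f_{2,\eta}=\mathbf 1_{Z_3}-\mathbf 1_{Z_4}.
\]

\begin{lemma}\label{lem:profile}
Every bounded sequence has a subsequence with a profile in $\mathcal K$.
For polynomial $\psi$, the sequence $(J_\eta\psi)$ is bounded and has
profile $\psi$. If $(h_\eta)$ and $(h'_\eta)$ have profiles $r$ and $r'$,
then
\begin{gather}
 \ip{h_\eta}{J_\eta\psi}\longrightarrow\ip r\psi_{\mathcal K},
 \label{eq:pairing}\\
 \int_{Z_i}h_\eta\overline{h'_\eta}\,dV\longrightarrow
 \frac13\int_{|x|<1/2}r_i\overline{r_i'}\,dV .\label{eq:neck}
\end{gather}
\end{lemma}

\begin{proof}
Laurent monomials are orthogonal on an annulus, so
$\int_{\mathcal N_i}|h|^2\ge(l_i+o(1))|r_i^h|^2$. Montel's theorem and
Fatou's lemma give the first assertion.

On every fibre, $|u|<1$ and
$|u-a_i|\gtrsim|Q|\ge|v|\ge\eta^{14}|x_1|/2$. Therefore
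\begin{equation}\label{eq:dom}
 \int_{\Sigma(x)}|e_r|^2\le C\|r\|^2\bigl(1+\log(1/|x_1|)\bigr)
 \qquad(x\in\B_2).
\end{equation}
So $(J_\eta\psi)$ is bounded, and its periods are exactly those prescribed
by $\psi$.

Fix $x$ with $x_1\ne0$. On each $\mathcal N_i$, the function
$\sqrt L\,(e_r-e_r^0)$ has bounded $L^2$ norm. By the outer bound for
$\Sigma(x)$, each $|u-a_i|^{-2}$, $i\le4$, has integral $O(\log L)$ over
the rest of the fibre. Thus $e_r-e_r^0\to0$ in $L^2(\Sigma(x))$. By
\eqref{eq:dom} and dominated convergence, we may replace $J_\eta\psi$ by
$e^0_{\psi(x)}$ over $\{|x|<s\}$, for any $s<1$. By orthogonality, this
part of the pairing in \eqref{eq:pairing} tends to
$\int_{|x|<s}\ip r\psi_{\mathcal V}\,dV$. The part over $\{|x|\ge s\}$ is
uniformly small for $s$ near one, again by \eqref{eq:dom}. This proves
\eqref{eq:pairing}.

Every Laurent monomial other than $(u-a_i)^{-1}$ has at most a fraction
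$CL^2\eta^{2/3}$ of its mass on $\mathcal N_i$ in the annulus defining
$Z_i$. The radii of that annulus have ratio $e^{L/3}$. This gives
\eqref{eq:neck}.
\end{proof}

\subsection{Failure of the Berezin criterion for products}

\begin{proposition}\label{prop:block}
The operators $S_\eta=T_{f_{1,\eta}}T_{f_{2,\eta}}$ satisfy
\[
 \liminf_{\eta\to0}\|S_\eta\|>0,\qquad
 \lim_{\eta\to0}\ \sup_{\Omega_*}|\wt S_\eta|=0 .
\]
\end{proposition}

\begin{proof}
Let $T$ be the Toeplitz operator of $\mathbf 1_{\{|x|<1/2\}}$ on
$A^2(\B_2)$. Let $B_1$ and $B_2$ be the operators on $\mathcal V$ with
quadratic forms $\frac13(|r_1|^2-|r_2|^2)$ and
$\frac13(|r_3|^2-|r_4|^2)$. Suppose that $(h_\eta)$ and $(h_\eta')$ have
profiles $r$ and $r'$. Pairing with $J_\eta\psi$ and using
Lemma~\ref{lem:profile}, we see that $(T_{f_{2,\eta}}h_\eta)$ has profile
$(T\otimes B_2)r$. A second use of \eqref{eq:neck} gives
\begin{equation}\label{eq:product}
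 \ip{S_\eta h_\eta}{h'_\eta}\longrightarrow
 \ip{(T^2\otimes B_1B_2)r}{r'}_{\mathcal K}.
\end{equation}

Use the coordinates $o_1=r_1-r_2$, $o_2=r_3-r_4$, $s_1=r_1+r_2$ and
$s_2=r_3+r_4$. Then
\[
 \|r\|^2=\tfrac12|o_1|^2+\tfrac32|o_2|^2
         +2|s_1|^2+2|s_2|^2+\Re(s_1\bar s_2).
\]
Let $\omega_j,\sigma_j\in\mathcal V$ represent the functionals $o_j,s_j$.
The vectors $\omega_1$ and $\omega_2$ are multiples of $(1,-1,0,0)$ and
$(0,0,1,-1)$. They are orthogonal to each other and to
$\sigma_1,\sigma_2$, while $\ip{\sigma_2}{\sigma_1}=-2/15$. Since
$6B_jr=\ip r{\omega_j}\sigma_j+\ip r{\sigma_j}\omega_j$, we get
\begin{equation}\label{eq:rankone}
 B_1B_2r=-\tfrac1{270}\ip r{\omega_2}\,\omega_1 .
\end{equation}
Taking $h_\eta=J_\eta\omega_2$ and $h'_\eta=J_\eta\omega_1$ in
\eqref{eq:product} proves the first assertion.

For the second, it suffices by continuity to consider points
$\zeta_\eta=(u_\eta,x_\eta)\in X_\eta$. Pass to a subsequence along which
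$x_\eta\to x^0\in\overline{\B_2}$ and the normalized kernels at
$\zeta_\eta$ have a profile $\kappa$. By \eqref{eq:pairing}, for a scalar
polynomial $\phi$ and $r\in\mathcal V$,
\[
 \ip{\phi\otimes r}\kappa=\phi(x^0)\Lambda(r),\qquad
 \Lambda(r)=\lim\frac{e_r(\zeta_\eta)}
 {K_{X_\eta}(\zeta_\eta,\zeta_\eta)^{1/2}} .
\]
If $|x^0|=1$, evaluation at $x^0$ is unbounded on $A^2(\B_2)$, so
$\kappa=0$. Otherwise $|w|\sim\eta$ at $\zeta_\eta$. If
$|u_\eta|\ge\eta^{3/2}$ along a subsequence, the identity
$e_{(1,-1,0,0)}=(w^2/u)\,e_{(1,1,0,0)}$ gives $\Lambda(\omega_1)=0$. If
$|u_\eta|<\eta^{3/2}$, then
$|e_{(0,0,1,-1)}|\le C\eta^{1/2}|e_{(1,0,0,0)}|$ at $\zeta_\eta$, and
$\Lambda(\omega_2)=0$.

In all cases $\kappa$ is orthogonal to $A^2(\B_2)\otimes\omega_1$ or to
$A^2(\B_2)\otimes\omega_2$. By \eqref{eq:product} and \eqref{eq:rankone},
$\wt S_\eta(\zeta_\eta)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
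In $\Omega_*$, the supports of the $f_{i,\eta}$ are compact and tend to the
boundary point $0$. So the operators $T_{f_{i,\eta}}$ are compact and
self-adjoint, and they tend strongly to zero. Their products with a fixed
compact operator tend to zero in norm. We can thus choose $\eta_k\to0$
such that supports belonging to different $k$ are disjoint and, with
$T_{i,k}=T_{f_{i,\eta_k}}$ and $S_k=S_{\eta_k}$,
\[
 \|T_{i,k}T_{i',l}\|\le2^{-k-l}\quad(k\ne l),\qquad
 \sup|\wt S_k|\le2^{-k}.
\]
Put $f_i=\sum_kf_{i,\eta_k}$ and $S=T_{f_1}T_{f_2}$. Then $S$ differs from
the strong sum $\sum S_k$ by a compact operator. Compact operators have
Berezin transforms vanishing at the boundary, by
Proposition~\ref{prop:cells}, and $\sum\wt S_k$ converges uniformly. Hence
$\wt S\to0$.

If $S$ were compact, $\|SS_k^*\|$ would tend to zero. But
$SS_k^*=S_kS_k^*+O(2^{-k})$, which contradicts
Proposition~\ref{prop:block}.
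\end{proof}

\subsection{Failure of the Bergman-ball criterion}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
Replace $(u,v,w)$ by $(\delta^{1/56}u,\delta^{1/2}v,\delta w)$. Then $X$
becomes
\[
 X^\delta=\bigl\{Q_\delta\ne0,\
 2\Re w+|u|^{56}+|v|^2+\delta|w|^2+\delta^{5/7}|v/Q_\delta|^4<0\bigr\},
\]
where $Q_\delta\to u^4$ locally uniformly as $\delta\to0$. Put
\[
 \mathcal E=\{2\Re w+|u|^{56}+|v|^2<0\},\qquad
 Z=\mathcal E\cap\{u=0\}.
\]
Each $X^\delta$ lies in $\mathcal E$, and every compact subset of
$\mathcal E\setminus Z$ lies in $X^\delta$ for small $\delta$. On the
diagonal we have $K_{X^\delta}\ge K_{\mathcal E}$, while normal families
and Fatou's lemma give
$\limsup K_{X^\delta}\le K_{\mathcal E\setminus Z}=K_{\mathcal E}$. By
polarization and the Cauchy estimates, the kernels and the Bergman metrics
converge locally uniformly on $\mathcal E\setminus Z$. Up to a constant
factor, the density of the Euclidean volume of $\Omega_*$ is
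$|Q_\delta|^{-2}$, which tends to $|u|^{-8}$.

The domain $\mathcal E$ is biholomorphic to a bounded convex domain, so its
Bergman metric is complete. Write $D(b,t)$ for its balls. The distance to
$Z$ is unbounded. Indeed, the Heisenberg translations and the dilations act
transitively on $Z$ and preserve $|u|^{56}/(-2\Re w-|v|^2)$, so this
function stays away from $1$ at bounded distance from $Z$.

Fix an integer $j\ge2$. Choose a unit-speed geodesic $\gamma$ on $[0,j+1]$
with $\dist(\gamma(t),Z)=t$, and let $Y$ be the closure of
$D(\gamma(0),2j+2)$. Choose $\tau>0$ with
$\int_{Y\cap\{|u|<\tau\}}K_{\mathcal E}\,dV<2^{-j}$. For small $\epsilon$,
the ball $D'=D(\gamma(3\epsilon),\epsilon)$ has volume at least
$c_j\epsilon^6$, and $|u|\le C_j\epsilon$ on it. We can therefore fix
$\epsilon<1/(3j)$ so that
\begin{equation}\label{eq:mass}
 \int_{D'}|u|^{-8}dV>j\int_{Y\cap\{|u|\ge\tau\}}|u|^{-8}dV .
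\end{equation}
The set $Y'=\{\zeta\in Y:\dist(\zeta,Z)\ge\epsilon/2\}$ is compact in
$\mathcal E\setminus Z$. Put $W_j=Y'\cap\{|u|<\tau\}$.

Let $1/j\le R\le j$ and $b=\gamma(R+\epsilon)$. Then
$D'\subset D(b,R-\epsilon)$ and
$\overline{D(b,R+\epsilon/2)}\subset Y'$. Take $\delta=\delta_j$ small.
Since the metrics converge uniformly on $Y'$, the Bergman ball of
$\Omega_*$ with centre $b$ and radius $R$ contains $D(b,R-\epsilon)$, for
all these $R$. It is contained in $D(b,R+\epsilon/2)$, because a path from
$b$ has length greater than $R$ by the time it first leaves that set. By
\eqref{eq:mass}, we may arrange that
\[
 \mathcal A_R\mathbf 1_{W_j}(b)\ge1-1/j\quad(1/j\le R\le j),\qquad
 \lambda(W_j)<2^{-j},
\]
and that the image of $Y'$ in $\Omega_*$ lies within $1/j$ of the origin.

Let $f$ be the indicator function of the union of the images of the $W_j$.
Then $\operatorname{tr}T_f=\int f\,d\lambda<1$, and
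$\limsup\mathcal A_Rf=1$ for every $R>0$.
\end{proof}

\section{A further example and open questions}

\subsection{The polynomial weights are needed}

\begin{proposition}
On $\Omega_*$ there is an indicator function $f$ such that $T_f$ is not
compact, although for every $R>0$ the quotient in $\mathcal M_Rf(a)$ with
$s=1$ tends to zero as $|a|\to1$.
\end{proposition}

\begin{proof}
Let $f$ be the indicator function of the union of the sets $Z_3$ of
Section~\ref{sec:periods}, for $\eta=\eta_k$. By Lemma~\ref{lem:profile},
the norms $\|\mathbf 1_{Z_3}P\|$ are bounded below. If $T_f$ were compact,
so would be $fP$, and these norms would tend to zero.

On $Z_1$ and on $Z_3$ we have $|u|^{56}+|v/Q|^4=o(\varrho)$. So $F$ is at
distance $o(1)$ from $(w+1,0,0,v)$ there. Thus, for large $k$, whenever the
fibre of $Z_3$ over $x$ meets $E(a,R)$, the fibre of $Z_1$ over $x$ lies in
$E(a,R+1)$. The integrals of $|Q|^{-2}$ over these two fibres are of order
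$L\eta^{-6}$ and $L\eta^{-8}$. The quotient is therefore $O(\eta_k^2)$,
where $k$ is the first index for which $Z_3$ meets $E(a,R)$. This index
tends to infinity as $|a|\to1$.
\end{proof}

\subsection{What is not proved}
Theorem~\ref{thm:trace} applies to polynomial sublevel sets inside any
domain. Convexity of $D$ is what provides enough of them to obtain
\eqref{eq:L}. We have not proved Theorem~\ref{thm:A} for all pseudoconvex
domains of finite type, and we do not know whether it holds there.

For one Toeplitz operator with a complex symbol, we do not know whether the
cutoff $\chi_a$ can be removed from Theorem~\ref{thm:B}(ii).
Theorem~\ref{thm:A} removes it for nonnegative symbols, and
Theorem~\ref{thm:C} shows that the Berezin transform alone does not suffice
for products. We also leave open whether $\mathcal A_Rf\to0$ implies
compactness on $\Omega_*$.

\end{document}
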